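\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{CNT}{Courant's nodal domain theorem}
\theoremstyle{definition}
\newtheorem*{defin*}{Definition}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\dVol}{\,d\mathit{Vol}_g}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{A short proof of the multiplicity bounds\\ for Schr\"odinger eigenvalues on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Kokarev showed that the bounds of Cheng, Besson, and Nadirashvili for the eigenvalue multiplicities of $(-\Delta_g+\nu)$ on a compact surface remain true for potentials of class $K^{2,\delta}$, and in particular for $L^p$-potentials with $p>1$. We give a short self-contained proof. It bounds the vanishing order of an eigenfunction by intersecting cycles drawn in its positive and negative nodal domains, and needs no information on the structure of the nodal set. Unique continuation and the local asymptotics both come from one first order equation for a Wronskian.
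\end{abstract}

\section{Introduction and statements of results}

\subsection{Multiplicity bounds}
Throughout, $(M,g)$ is a smooth compact connected Riemannian surface, orientable or not, with Euler characteristic $\chi$ and $l\geqslant 0$ boundary components. A real integrable function $\nu$ belongs to the class $K^{2,\delta}(M)$, where $0<\delta<2$, if
\begin{equation}
\label{pot}
\lim_{r\to 0}\ \sup_{x\in M}\int_{B(x,r)}\dist(x,y)^{-\delta}\abs{\nu(y)}\dVol(y)=0,
\end{equation}
see~\cite{Si}. Every $L^p$-function with $p>1$ lies in one of these classes. For such a potential the operator $(-\Delta_g+\nu)$, with the Dirichlet condition when $l>0$, has discrete spectrum
$$
\lambda_0(g,\nu)\leqslant\lambda_1(g,\nu)\leqslant\lambda_2(g,\nu)\leqslant\ldots,
$$
and we write $m_k(g,\nu)$ for the multiplicity of $\lambda_k(g,\nu)$.

Cheng~\cite{Cheng} discovered that in the smooth setting $m_k$ is controlled by $k$ and the topology of $M$. His estimate was improved by Besson~\cite{Be} and Nadirashvili~\cite{Na}, and extended to general surfaces with boundary by Karpukhin, Kokarev, and Polterovich~\cite{KKP}. Sharper bounds are known for smooth potentials on various surfaces; see the monograph~\cite{BH} and, for the sphere, the recent paper~\cite{CLZ}. Our aim is a simple proof of the main result of Kokarev~\cite[Theorem~1.2]{Ko}, which allows singular potentials.

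\begin{theorem}[Kokarev]
\label{t1}
If $\nu\in K^{2,\delta}(M)$ for some $\delta\in(0,2)$, then for every $k\geqslant 0$
$$
m_k(g,\nu)\leqslant 2(2-\chi-l)+2k+1.
$$
\end{theorem}

We keep the classical plan of~\cite{Cheng,Be,Na}: a large eigenspace contains a function vanishing to high order at a point, such a function has many nodal domains, and this contradicts Courant's theorem. The middle step is usually carried out by applying Euler's formula to the nodal set, which must first be shown to be a finite graph. For singular potentials this takes up most of~\cite{Ko}. The argument there rests on Sawyer's unique continuation theorem~\cite{Saw}, the asymptotics and nodal regularity theorems of~\cite{HoHo,HoHoNa}, the Harnack inequality, the theory of prime ends~\cite{Ep}, and an induction on the maximal vanishing order.

The proof below uses none of these. At a zero of order $N$ an eigenfunction has alternating signs along $2N$ short rays. We close the rays up into cycles inside the nodal domains, and compare the rank of their intersection matrix with the first Betti number of the surface. This count is valid for any continuous function. The existence of the rays, and the unique continuation needed for Courant's theorem, are proved directly in Sect.~\ref{prem}.

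The analytic part adapts known ideas to the class $K^{2,\delta}$. It combines division by a positive local solution with the similarity principle of Carleman, Bers, and Vekua~\cite{Car,Ve}. Positive solutions were used for unique continuation in the plane by Schulz~\cite{Sch} and by Alessandrini~\cite{Al}, whose result covers $L^p$-potentials. Kenig, Silvestre, and Wang~\cite[Sect.~4]{KSW} apply the similarity principle to the gradient of the quotient, as we do, for bounded coefficients. The topological part extends the familiar Jordan curve argument by which a positive and a negative loop on the sphere cannot cross exactly once. Homological counting of curves inside the nodal set goes back to~\cite{Cheng}, and other mod~$2$ arguments for multiplicity bounds appear in~\cite{Se} and, for graphs, in~\cite{HP}. We do not know an earlier source for Lemma~\ref{star}.

\subsection{Nodal sets}
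Let $\mathcal N(u)$ be the set of zeros of an eigenfunction $u$ in the interior $\Int M$, and $\mathcal N^2(u)$ the set of those where the vanishing order $\ord_x(u)$ is at least two. The finiteness of the nodal graph~\cite[Theorem~1.3]{Ko} is no longer needed for Theorem~\ref{t1}, but it follows from the same lemmas.

\begin{theorem}
\label{t2}
Let $\nu$ be as in Theorem~\ref{t1}, and let $u\ne 0$ be an eigenfunction for $\lambda_k(g,\nu)$, $k\geqslant 1$. Then:
\begin{itemize}
\item[(i)] the set $\mathcal N^2(u)$ is finite, and $\sum_{x\in\mathcal N^2(u)}(\ord_x(u)-1)\leqslant k+1-\chi-l$;
\item[(ii)] near each $x\in\mathcal N(u)$ the nodal set consists of exactly $2\ord_x(u)$ arcs issuing from $x$;
\item[(iii)] the set $\mathcal N(u)\setminus\mathcal N^2(u)$ is a one-dimensional $C^1$-submanifold with finitely many components.
\end{itemize}
\end{theorem}

In~\cite{Ko} the number of arcs in~(ii) is shown to be even and at least $2\ord_x(u)$. Higher order zeros of eigenfunctions on closed surfaces are also studied in the recent preprint~\cite{XYZ}, and we claim no priority for Theorem~\ref{t2}.

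Sect.~\ref{prem} contains the analysis and Sect.~\ref{cycles} the topology. The two theorems are deduced in Sect.~\ref{proofs}.

\section{Preliminaries}
\label{prem}

\subsection{Background material}
Apart from isothermal coordinates, Weyl's lemma, and textbook properties of Sobolev spaces, the only analytic fact we quote is the one by which the spectrum is defined. If a measure $\mu$ on $M$ satisfies $\mu(B(x,r))\leqslant Cr^\delta$ for some $\delta>0$ and all $x$ and $r$, then $W^{1,2}(M)$ embeds compactly into $L^2(M,\mu)$, see~\cite{Ma}. By~\eqref{pot} this applies to $d\mu=\abs{\nu}\dVol$. Hence the form
$$
Q(u,v)=\int_M\bigl(\langle\nabla u,\nabla v\rangle+\nu uv\bigr)\dVol
$$
on $W^{1,2}_0(M)$ is closed, bounded below, and has discrete spectrum. An {\em eigenfunction} for $\lambda$ is a real $u\in W_0^{1,2}(M)$ such that $Q(u,v)=\lambda\int uv$ for all $v\in W^{1,2}_0(M)$.

The classes $K^{2,\delta}$ grow as $\delta$ decreases, so we assume that $0<\delta<1$ and put $q=2+\delta$. Fix an eigenvalue $\lambda$ and a point $x\in\Int M$. In an isothermal coordinate $z$ centred at $x$ we have $g=\rho\abs{dz}^2$, and the eigenfunctions satisfy
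\begin{equation}
\label{loc}
\Delta u=4\bar\partial\partial u=Vu,\qquad\text{where}\quad V=\rho(\nu-\lambda),
\end{equation}
in the sense of distributions. Here $\partial=\partial/\partial z$ and $\bar\partial=\partial/\partial\bar z$. By~\eqref{pot} we can fix a coordinate disk $D\Subset\Int M$ centred at $x$, of diameter less than one, so small that
\begin{equation}
\label{small}
\int_D\abs{z-\zeta}^{-\delta}\abs{V(\zeta)}\,dA(\zeta)\leqslant\delta\qquad\text{for all }z\in D,
\end{equation}
where $dA$ is the Lebesgue measure.

\subsection{Local form of eigenfunctions}

\begin{lemma}
\label{positive}
Equation~\eqref{loc} has a continuous solution $\phi\in W^{1,q}(D)$ with $\inf\phi>0$ and $\phi(0)=1$.
\end{lemma}
\begin{proof}
Since $\abs{\log t}\leqslant t^{-\delta}/\delta$ for $0<t\leqslant 1$, inequality~\eqref{small} shows that the operator
$$
Tf(z)=\frac{1}{2\pi}\int_D\log\abs{z-\zeta}\,V(\zeta)f(\zeta)\,dA(\zeta)
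$$
has norm less than $1/3$ on $L^\infty(D)$. The function $\phi=\sum_{j\geqslant 0}T^j1$ therefore lies between $1/2$ and $3/2$ and satisfies $\phi=1+T\phi$. Consequently $\Delta\phi=V\phi$, and almost everywhere
$$
\abs{\nabla\phi(z)}\leqslant\int_D\abs{z-\zeta}^{-1}\abs{V(\zeta)}\,dA(\zeta).
$$
Apply H\"older's inequality with respect to the measure $\abs{z-\zeta}^{-\delta}\abs{V(\zeta)}\,dA(\zeta)$, whose mass is less than one. As $(1-\delta)q+\delta=2-\delta^2$, we get
$$
\abs{\nabla\phi(z)}^q\leqslant\int_D\abs{z-\zeta}^{\delta^2-2}\abs{V(\zeta)}\,dA(\zeta).
$$
The right-hand side is integrable over $z\in D$. Thus $\phi\in W^{1,q}(D)$, and $\phi$ is continuous because $q>2$. It remains to divide by $\phi(0)$.
\end{proof}

\begin{lemma}
\label{factor}
For any eigenfunction $u$ with eigenvalue $\lambda$ the quotient $w=u/\phi$ is $C^1$-smooth in $D$, and $\partial w=\psi h$, where $h$ is holomorphic and $\psi$ is continuous and nowhere zero.
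\end{lemma}
\begin{proof}
If $v\in W^{1,2}(D)$ solves~\eqref{loc} and $f\in W^{1,2}(D)$, then
$$
\bar\partial(f\,\partial v)=\bar\partial f\,\partial v+\tfrac14Vfv.
$$
Indeed, this holds for smooth $f$, and both sides depend continuously on $f$ as distributions, because $W^{1,2}(D)$ embeds into $L^2(D,\abs{V}dA)$.

Consider the Wronskian
$$
F=\phi\,\partial u-u\,\partial\phi=\phi^2\,\partial w.
$$
It lies in $L^2(D)$, since $\partial\phi\in L^q$ and $u\in L^p$ for every finite $p$. When we apply the product rule to it, the terms containing $V$ cancel. As $u$ and $\phi$ are real, we obtain
$$
\bar\partial F=\bar\partial\phi\,\partial u-\bar\partial u\,\partial\phi=\bigl(F\,\bar\partial\phi-\bar F\,\partial\phi\bigr)/\phi .
$$
Hence $\bar\partial F=aF$ for a function $a$ with $\abs{a}\leqslant\abs{\nabla\phi}/\phi$; we set $a=0$ where $F=0$. In particular, $a\in L^q(D)$.

Choose $a_j\in C_0^\infty(D)$ converging to $a$ in $L^q$, and put $s_j=a_j*(\pi z)^{-1}$, so that $s_j$ is smooth and $\bar\partial s_j=a_j$. Since $q>2$, H\"older's inequality shows that the $s_j$ converge uniformly on $D$ to a bounded continuous function $s$. Then
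$$
\bar\partial(e^{-s_j}F)=e^{-s_j}(a-a_j)F\longrightarrow 0\qquad\text{in }L^1(D),
$$
and by Weyl's lemma $h=e^{-s}F$ is holomorphic. This gives $\partial w=\psi h$ with $\psi=e^s\phi^{-2}$. The real function $w$ thus has a continuous weak gradient, and so is $C^1$-smooth.
\end{proof}

\subsection{Vanishing order and nodal domains}

\begin{corollary}
\label{order}
An eigenfunction $u\ne 0$ is continuous in $\Int M$ and does not vanish identically on any non-empty open set. At each $x\in\Int M$ there are an integer $N\geqslant 0$ and a number $c\ne 0$, real if $N=0$ and complex otherwise, such that
\begin{equation}
\label{asym}
u(z)=\re(cz^N)+o(\abs{z}^N)\qquad\text{as }z\to 0.
\end{equation}
\end{corollary}
\begin{proof}
Continuity follows from $u=\phi w$. If $u$ vanishes on a non-empty open subset of $D$, then $h\equiv 0$, so $w$ is constant and $u$ vanishes on all of $D$. The interior of the zero set is therefore both open and closed in the connected surface $\Int M$, and hence is empty.

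If $u(x)\ne 0$, then~\eqref{asym} holds with $N=0$. Otherwise $w$ is not constant, and $h$ vanishes at the origin to some finite order $N-1\geqslant 0$. Then for some $c\ne 0$
\begin{equation}
\label{grad}
2\,\partial w=Ncz^{N-1}+o(\abs{z}^{N-1}),\qquad w=\re(cz^N)+o(\abs{z}^N),
\end{equation}
where the second relation follows from the first by integration along radii. Since $\phi(z)\to 1$ as $z\to0$, we obtain~\eqref{asym}.
\end{proof}

The integer $N$ is the {\em vanishing order} $\ord_x(u)$. It is the largest integer such that $u=O(\dist(\cdot,x)^N)$, and so does not depend on the coordinate.

The {\em nodal domains} of a continuous function $u$ on $\Int M$ are the components of the open set $\{u\ne 0\}$. With unique continuation in hand, Courant's argument~\cite{CH} applies; we recall it for completeness.

\begin{CNT}
An eigenfunction $u\ne 0$ for $\lambda=\lambda_k(g,\nu)$ has at most $k+1$ nodal domains.
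\end{CNT}
\begin{proof}
Let $\Omega$ be a nodal domain, say with $u>0$ on it, and let $\varepsilon>0$. Near each interior point the function $1_\Omega(u-\varepsilon)^+$ coincides either with $(u-\varepsilon)^+$ or with zero. Letting $\varepsilon\to 0$, we see that $u_\Omega=1_\Omega u$ lies in $W^{1,2}(M)$ and has gradient $1_\Omega\nabla u$. Since $\abs{u_\Omega}\leqslant\abs{u}$, it lies in $W^{1,2}_0(M)$, and
$$
Q(u_\Omega,u_\Omega)=Q(u,u_\Omega)=\lambda\int u_\Omega^2.
$$
Suppose that $\Omega_0,\ldots,\Omega_{k+1}$ are distinct nodal domains. Some linear combination $v\ne 0$ of $u_{\Omega_0},\ldots,u_{\Omega_k}$ is orthogonal to the first $k$ elements of an orthonormal eigenbasis. It satisfies $Q(v,v)=\lambda\int v^2$, and so is an eigenfunction by the variational principle. But $v$ vanishes on $\Omega_{k+1}$, contrary to Corollary~\ref{order}.
\end{proof}

\section{Cycles in nodal domains}
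\label{cycles}
In this section all chains and vector spaces are taken over $\mathbf Z_2$. Let $\bar M$ be the closed surface obtained by gluing a disk to each boundary component of $M$. The space $H_1(\bar M;\mathbf Z_2)$ has dimension $2-\chi-l$, and the mod~$2$ intersection number is a bilinear form on it. Hence {\em any matrix of intersection numbers of cycles in $\bar M$ has rank at most $2-\chi-l$}.

\begin{defin*}
A continuous function $u$ has an {\em $N$-star} at $x\in\Int M$, where $N\geqslant 1$, if some closed coordinate disk centred at $x$ has radii $\alpha_1,\beta_1,\ldots,\alpha_N,\beta_N$, in this cyclic order, such that $u>0$ on each $\alpha_i\setminus\{x\}$ and $u<0$ on each $\beta_j\setminus\{x\}$.
\end{defin*}

Only the case $p=1$ of the next lemma is needed for Theorem~\ref{t1}.

\begin{lemma}
\label{star}
Let $u$ be a continuous function on $\Int M$ with $m<\infty$ nodal domains. If $x_1,\ldots,x_p$ are distinct points, $p\geqslant 1$, and $u$ has an $N_s$-star at each $x_s$, then
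$$
\sum_{s=1}^p(N_s-1)\leqslant m-\chi-l.
$$
\end{lemma}
\begin{proof}
Consider first a single $N$-star at a point $x$. Let $W^+$ be the space of sums $a=\sum a_i\alpha_i$ of an even number of positive radii, and $W^-$ the space of sums $b=\sum b_j\beta_j$ of an even number of negative radii. Pair them by
$$
\langle a,b\rangle=\sum_{i\leqslant j}a_ib_j.
$$
For $i<i'$ we have $\langle\alpha_i+\alpha_{i'},b\rangle=b_i+\dots+b_{i'-1}$. Thus
\begin{equation}
\label{cross}
\langle\alpha_i+\alpha_{i'},\beta_j+\beta_{j'}\rangle=1\iff\alpha_i\cup\alpha_{i'}\text{ separates }\beta_j\text{ from }\beta_{j'}\text{ in the disk}.
\end{equation}
The vectors $\alpha_i+\alpha_{i+1}$ and $\beta_j+\beta_N$, where $1\leqslant i,j<N$, form dual bases, so the pairing has rank $N-1$.

Each radius, with $x$ removed, lies in one nodal domain. Let $A^\pm\subset W^\pm$ consist of the sums with an even number of radii in every nodal domain. If there are $m_+$ positive and $m_-$ negative domains, then $A^\pm$ is cut out by $m_\pm$ linear forms whose sum vanishes on $W^\pm$, and so has codimension at most $m_\pm-1$. Passing to a hyperplane in either factor lowers the rank of a pairing by at most one. Hence the rank on $A^+\times A^-$ is at least
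$$
(N-1)-(m_+-1)-(m_--1)=(N-1)-(m-2).
$$

Given $a\in A^+$, join the outer ends of its radii in pairs by paths inside the nodal domains. This produces a cycle $\hat a$ in $\{u>0\}\cup\{x\}$. In the same way $b\in A^-$ produces a cycle $\hat b$ in $\{u<0\}\cup\{x\}$. The two cycles can meet only at $x$. Take a small round disk about $x$ that misses the joining paths, group the radii of each cycle in pairs, and inside this disk replace each pair by the chord with the same ends. The homology classes do not change, and the only intersections are now transversal crossings of chords. By~\eqref{cross} and bilinearity, the intersection number of $\hat a$ and $\hat b$ equals $\langle a,b\rangle$.

The matrix of the pairing in any bases of $A^+$ and $A^-$ is therefore a matrix of intersection numbers, and
$$
(N-1)-(m-2)\leqslant 2-\chi-l,
$$
as required.

For several stars, shrink their disks until they are disjoint, and take the direct sums of the spaces $W^\pm$ and of the pairings. The resulting pairing has rank $\sum(N_s-1)$. The subspaces $A^\pm$, defined as before, still have codimension at most $m_\pm-1$. The cycles $\hat a$ and $\hat b$ meet only at the points $x_s$, and the contributions of these points add up to $\langle a,b\rangle$. So the last inequality holds with $\sum(N_s-1)$ in place of $N-1$.
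\end{proof}

\section{The proofs}
\label{proofs}

\subsection{Proof of Theorem~\ref{t1}}
Let $E$ be the eigenspace of $\lambda_k(g,\nu)$. Fix $x\in\Int M$, and put $n=k+2-\chi-l\geqslant 0$.

Suppose that $u\in E\setminus\{0\}$ has order $N\geqslant 1$ at $x$. On the $2N$ rays where $cz^N$ is real we have $\re(cz^N)=\pm\abs{c}\abs{z}^N$, with alternating signs. By~\eqref{asym}, the function $u$ has an $N$-star at $x$. Lemma~\ref{star} and Courant's theorem give $N-1\leqslant k+1-\chi-l$. Thus
$$
\ord_x(u)\leqslant n\qquad\text{for all }u\in E\setminus\{0\}.
$$

We finish with the usual dimension count~\cite{Be,Na}. Let $E_j$ be the subspace of those $u\in E$ that are $O(\abs{z}^j)$ at $x$, so that $E_0=E$ and $E_{n+1}=0$. By~\eqref{asym}, the rule $u\mapsto\lim_{t\to0+}t^{-j}u(tz)$ maps $E_j$ linearly into the space of polynomials $\re(cz^j)$, with kernel $E_{j+1}$. This space has dimension one for $j=0$ and two for $j\geqslant 1$. Therefore
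$$
\dim E=\sum_{j=0}^n\dim(E_j/E_{j+1})\leqslant 2n+1=2(2-\chi-l)+2k+1,
$$
which is the claimed bound. \qed

\subsection{Proof of Theorem~\ref{t2}}
{\em Proof of~(i).} As we have just seen, $u$ has an $\ord_x(u)$-star at each $x\in\mathcal N(u)$. Apply Lemma~\ref{star} and Courant's theorem to an arbitrary non-empty finite subset of $\mathcal N^2(u)$. If $\mathcal N^2(u)$ is empty, the inequality holds because $k\geqslant 1$ and $\chi+l\leqslant 2$.

\smallskip\noindent
{\em Proof of~(ii).} By~\eqref{grad}, the functions $\theta\mapsto r^{-N}w(re^{i\theta})$ converge in $C^1$ to $\re(ce^{iN\theta})$ as $r\to 0$. The limit has $2N$ zeros on the circle, all simple, so the same is true for all small $r$. By the implicit function theorem these zeros trace out $2N$ arcs issuing from $x$.

\smallskip\noindent
{\em Proof of~(iii).} Let $\Sigma=\Int M\setminus\mathcal N^2(u)$. By~(i), the dimension $d$ of $H_1(\Sigma;\mathbf Z_2)$ is finite. At a zero of order one $dw\ne 0$ by~\eqref{grad}, so $\mathcal N(u)\cap\Sigma$ is a properly embedded one-dimensional $C^1$-submanifold of $\Sigma$. Let $\Gamma_1,\ldots,\Gamma_e$ be any distinct components of it. The intersection numbers with them define a linear map $H_1(\Sigma;\mathbf Z_2)\to\mathbf Z_2^e$.

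For each $i$ choose a short arc $\tau_i$ that crosses $\Gamma_i$ once, transversally, and contains no other zero of $u$. The sums of the $\tau_i$ with an even number of endpoints in every nodal domain form a space of dimension at least $e-(k+1)$. Joining the endpoints in pairs inside the nodal domains turns such a sum into a cycle whose intersection number with $\Gamma_i$ is the coefficient of $\tau_i$. The map above thus has rank at least $e-(k+1)$, and so $e\leqslant d+k+1$. \qed

\end{document}
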